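\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\newcommand{\cp}[1]{^{\widehat{\otimes}#1}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\mathbf e}
\newcommand{\chw}{\mathrm{chw}}
\newcommand{\chg}{\mathrm{chg}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newenvironment{chk}{\begin{proof}[Check]}{\end{proof}}

\begin{document}

\title[Independence of the Chern-Galois character]{Coinvariant cyclic homology and the independence of the relative Chern-Galois character}
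\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Chern-Weil map is constructed for every entwined extension $B\subseteq A$ that has a strong $T$-connection. It is defined on all cotraces of the structure coring, takes values in the negative cyclic homology of a complex of coinvariant chains, and is shown to be independent of the connection. No flatness, splitting or Galois assumption is made. Conditions are given under which the map lifts to the $T$-relative cyclic homology of $B$. It follows that the relative Chern-Galois character of B\"ohm and Brzezi\'nski is independent of the connection under much weaker hypotheses than were known, including cases in which it does not factor through $K_0(B)$. For general $T$ the change of target is shown to be necessary: there are $T$-flat Galois extensions whose character does not come from the relative cyclic homology of $B$.
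\end{abstract}
\maketitle

\section{Introduction}

Characteristic classes of a principal bundle are computed from a connection, but do not depend on it. In non-commutative geometry the role of a connection is played by a \emph{strong connection} \cite{Haj}, and Brzezi\'nski and Hajac \cite{BH} used it to write down the \emph{Chern-Galois character} of a principal coalgebra extension over a field. B\"ohm and Brzezi\'nski \cite{BB} carried this construction over to corings. They consider an entwined extension $B\subseteq A$ with structure coring $C$, a subalgebra $T\subseteq B$ and a strong $T$-connection. Under a hypothesis called \emph{$T$-flatness}, their Theorem~5.4 gives maps $K_0(C)\to HC_{2n}(B|T)$, which may a priori depend on the connection. Their Theorem~5.14 proves independence if $B\subseteq A$ splits as a $B$-$T$ bimodule, $A$ is locally projective as a right and flat as a left $T$-module, and a certain map out of $B/[B,T]$ is onto. These assumptions serve to factor the character through $K_0(B)$.

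Criteria for independence in cleft extensions of Hopf algebroids were given in \cite[Section~5]{BB2}. For coalgebras over a field, Hajac and Maszczyk \cite{HM} extended the Chern-Galois character to a \emph{Chern-Weil homomorphism} on all cotraces. In \cite{HM} its independence of the connection is obtained, again through $K_0(B)$, for coalgebras with enough characters, and the lack of a counterpart of the classical argument is pointed out.

The purpose of this paper is to supply such an argument and to find the generality in which the character exists. The main idea is to allow a different connection at each tensor sign of the Chern-Galois cycle. The resulting chains form the image of a contractible object, which provides the transgression.

Section~\ref{sec.prelim} fixes the notation and contains the transgression lemma. The first main result is Theorem~\ref{thm.main} in Section~\ref{sec.chw}. For an \emph{arbitrary} entwined extension with a strong $T$-connection it gives a map
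$$
\chw^T: C^{\rm tr}\longrightarrow HC^-_0(\cZ)
$$
that does not depend on the connection. Here $C^{\rm tr}$ is the module of cotraces, and $\cZ$ consists of the $T$-relative cyclic chains of $A$ that are coinvariant in every factor. On characters of comodules the map is given by the formula of \cite{BB}.

In Section~\ref{sec.base} we pass from $\cZ$ to $B$. Theorem~\ref{thm.base} lifts $\chw^T$, independently of the connection, to $HC_0^-(B|T)$ under each of four conditions. For instance, if $T$ is the ground ring, or is central or separable, then flatness of $A$ and $B$ over $T$ suffices. For general $T$ it suffices that $B\subseteq A$ splits as a $T$-$T$ bimodule and that $A$ is flat over $T$ on one side. This contains \cite[Theorem~5.14]{BB} and removes the assumption of enough characters from the result of \cite{HM}. Theorem~\ref{thm.mod} similarly weakens the hypotheses under which associated modules are projective and compute the character.

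Section~\ref{sec.ex} describes the limits of the theory. A strong connection does not imply the Galois property (Example~\ref{ex.nongal}), and the character need not factor through $K_0(B)$ even when it lifts to $B$ (Example~\ref{ex.quat}). The second main result, Theorem~\ref{thm.no}, shows that $\cZ$ cannot be replaced by the cyclic chains of $B$ in general, even if the two agree in any prescribed finite range of degrees. In particular $T$-flatness, as defined in \cite{BB}, is not sufficient for \cite[Theorem~5.4]{BB} when $T$ is arbitrary. Theorem~\ref{thm.base} contains a corrected statement.

\section{Entwined extensions, cotraces and pre-cyclic modules}\label{sec.prelim}

All algebras are associative and unital over a commutative ring $k$. Summation is implicit in Sweedler-type notation. For $T$-$T$ bimodules $X_0,\dots,X_n$, the \emph{circular tensor product} $X_0\ct\cdots\ct X_n$ is $Y/[Y,T]$, where $Y=X_0\ot_T\cdots\ot_TX_n$. It is invariant under cyclic permutations of the factors. The same construction over an algebra $R$ is denoted by $\ct_R$.

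\subsection{Entwined extensions and strong connections}
We follow \cite[Sections~2 and~3]{BB}. Let $(A,C,\psi)_R$ be a bijective right entwining structure. Thus $A$ is an $R$-ring, $(C,\Delta,\eps)$ is an $R$-coring, and the bijection $\psi:C\ot_RA\to A\ot_RC$ makes $D=A\ot_RC$ an $A$-coring with right action $(a\ot c)a'=a\psi(c\ot a')$. Write $\bar c=1\ot c\in D$.

An \emph{entwined extension} is given by a grouplike element $g\in D$. The algebra $A$ is then a right and a left $C$-comodule, with coactions
$$
a_{[0]}\ot a_{[1]}=ga,\qquad a\sw{-1}\ot a\sw0=\psi^{-1}(ag).
$$
The subalgebra $B$ of coinvariants is the kernel of the $B$-$B$ bilinear derivation
$$
\delta:A\to D,\qquad a\mapsto ga-ag.
$$
The extension is \emph{Galois} if $A\ot_BA\to D$, $a\ot a'\mapsto aga'$, is bijective.

Let $T$ be a subalgebra of $B$. A \emph{strong $T$-connection} is a left and right $C$-colinear map $\ell:C\to A\ot_TA$, written $\ell(c)=\ell^-(c)\ot\ell^+(c)$, such that $\ell^-(c)g\ell^+(c)=\bar c$. Equivalently, $\ell$ is $R$-$R$ bilinear and
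\begin{gather}
\ell(c\sw1)\bar c\sw2=\ell^-(c)\ot g\ell^+(c),\qquad
\bar c\sw1\ell(c\sw2)=\ell^-(c)g\ot\ell^+(c),\label{col}\\
\ell^-(c)\ell^+(c)=\eps(c)1_A.\label{unit}
\end{gather}
Juxtaposition of tensors means multiplication of the adjacent factors. The equations \eqref{col}, in $A\ot_TD$ and $D\ot_TA$, express right and left colinearity.

\begin{example}\label{ex.sw}
Every $A$-coring $D$ with a grouplike element gives an entwined extension, with $R=A$, $C=D$ and $\psi$ the canonical isomorphism. In particular, suppose that $B\subseteq A$ satisfies $B=\{a\in A\mid a\ot_B1=1\ot_Ba\}$. Then the Sweedler coring $A\ot_BA$ with $g=1\ot1$ makes $B\subseteq A$ a Galois entwined extension, and the identity map is a strong $B$-connection.
\end{example}

\subsection{Cotraces}
Extending the notion used for coalgebras in \cite{HM}, we put
$$
C^{\rm tr}=\{[c]\in C/[C,R]\ \mid\ c\sw1\ct_Rc\sw2=c\sw2\ct_Rc\sw1\}
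$$
and call its elements \emph{cotraces}. Applying the iterated coproduct to the first factor of this equality gives
\begin{equation}\label{cotr}
c\sw1\ct_R\cdots\ct_Rc\sw{n+1}=c\sw2\ct_R\cdots\ct_Rc\sw{n+1}\ct_Rc\sw1 .
\end{equation}

Let $W$ be a left $C$-comodule that is finitely generated and projective over $R$, with dual basis $\{w_i,\xi_i\}_{i\in I}$. By \cite[Lemma~5.1]{BB}, the matrix $\be=(e_{ij})$, $e_{ij}=(w_i)\sw{-1}\xi_j((w_i)\sw0)$, satisfies $\Delta(e_{ij})=\sum_le_{il}\ot e_{lj}$, and the coaction is $w_i\mapsto\sum_je_{ij}\ot w_j$. Hence the \emph{character} $\chi_W=[\sum_ie_{ii}]$ is a cotrace. It does not depend on the dual basis, being the image of the coaction under
$$
{\rm Hom}_{R-}(W,C\ot_RW)\simeq{}^*W\ot_RC\ot_RW\to C/[C,R],\quad \xi\ot c\ot w\mapsto[c\xi(w)].
$$
A short exact sequence of such comodules splits over $R$, and a dual basis adapted to a splitting shows that $\chi$ is additive. So $\chi$ is defined on the Grothendieck group $K_0(C)$, even if all short exact sequences are imposed as relations.

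\subsection{Pre-cyclic modules}
A \emph{pre-cyclic module} $X$ consists of $k$-modules $X_n$, $n\geq0$, faces $d_0,\dots,d_n:X_n\to X_{n-1}$ and automorphisms $t$ of $X_n$, such that
$$
d_id_j=d_{j-1}d_i\ \ (i<j),\qquad d_0t=d_n,\qquad d_it=td_{i-1}\ \ (i\ge1),\qquad t^{n+1}=1.
$$
On $X_n$ put $b=\sum_{i=0}^n(-1)^id_i$, $b'=\sum_{i=0}^{n-1}(-1)^id_i$, $\tau=(-1)^nt$ and $N=\sum_{i=0}^n\tau^i$. The periodic bicomplex has $X_n$ in each position $(j,n)$, $j\in\mathbb Z$. Its vertical and horizontal differentials $(d^v,d^h)$ are $(b,N)$ on even columns and $(-b',1-\tau)$ on odd columns. The quotient formed by the columns $j\geq0$ computes $HC_*(X)$. The product total complex of the columns $j\leq1$ computes $HC^-_*(X)$. Shifting by $2n$ columns and truncating gives maps $HC_0^-(X)\to HC_{2n}(X)$; see \cite[Sections~2.1 and~5.1]{Lod}.

For a $T$-ring $A$, the modules $A\cp{(n+1)}$ form a pre-cyclic module. Here $d_i$ multiplies $a_ia_{i+1}$ for $i<n$, $d_n$ places $a_na_0$ in front, and $t$ moves the last factor to the front. Its homologies are $HC_*(A|T)$ and $HC_*^-(A|T)$. Put
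$$
\kappa_n=(-1)^{\lfloor n/2\rfloor}\frac{n!}{\lfloor n/2\rfloor!}.
$$

\begin{lemma}\label{lem.trans}
Let $X$ be a pre-cyclic module and $S$ a non-empty set. Let $x:S^{n+1}\to X_n$, $n\ge0$, be maps such that
\begin{equation}\label{fam}
\begin{split}
d_ix(s_0,\dots,s_n)&=x(s_0,\dots,s_{i-1},s_{i+1},\dots,s_n),\\
t\,x(s_0,\dots,s_n)&=x(s_n,s_0,\dots,s_{n-1}).
\end{split}
\end{equation}
For $s\in S$, the elements $\kappa_nx(s,\dots,s)\in X_n$, placed in positions $(-n,n)$, form a cycle. Its class in $HC^-_0(X)$ does not depend on $s$.
\end{lemma}

\begin{proof}
Let $F_n$ be the free $k$-module on $S^{n+1}$, with $d_i$ deleting the $i$-th entry and $t$ rotating the entries. The maps $x$ extend to a morphism $F\to X$ of pre-cyclic modules, so we may assume that $X=F$.

Put $x_n=(s,\dots,s)\in F_n$. In rows $2i-1$ and $2i$ the boundary of our chain is $(\kappa_{2i}+2\kappa_{2i-1})x_{2i-1}$ and $((2i+1)\kappa_{2i}-\kappa_{2i+1})x_{2i}$, respectively. Both coefficients vanish.

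The elements whose coefficients sum to zero form a pre-cyclic submodule $F'\subseteq F$. Fix $s\in S$ and put $h(s_0,\dots,s_n)=(s,s_0,\dots,s_n)$. This map preserves $F'$. We have $b'h+hb'=1$ on every $F_n$, and $bh+hb=1$ on $F_n$ for $n\geq1$. Also $bh(s_0)=(s_0)-(s)$, so $bh=1$ on $F'_0$. Therefore all columns of the bicomplex of $F'$ are exact.

The cycles attached to two elements of $S$ differ by a cycle $(y_n)$ with $y_n\in F'_n$. Starting from $v_{-1}=0$, we construct $v_n\in F'_{n+1}$ in position $(-n,n+1)$ with $y_n=d^vv_n+d^hv_{n-1}$. The element $y_0$ is a vertical cycle, and for $n\ge1$
$$
d^v(y_n-d^hv_{n-1})=-d^h(y_{n-1}-d^vv_{n-1})=-d^hd^hv_{n-2}=0 .
$$
So $v_n$ exists by exactness of the columns, and $(y_n)$ is the boundary of $(v_n)$.
\end{proof}

For a one-element set $S$ this is the usual Chern cycle \cite[Section~8.3]{Lod}, in the abstract form of \cite[Section~2.3]{HM}. Note also that $F$ is the pre-cyclic module of the algebra $kS$ with product $ss'=s'$. This is a row extension of $k$ in the sense of \cite{HM}, so over a field the lemma can also be derived from the invariance under row extensions proved there.

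\section{The Chern-Weil map of an entwined extension}\label{sec.chw}

Throughout this section and the next, $B\subseteq A$ is an entwined extension and $T$ is a subalgebra of $B$ for which a strong $T$-connection exists.

\begin{definition}
For $0\le i\le n$, let
$$
\delta_i:A\cp{(n+1)}\to A\ct\cdots\ct D\ct\cdots\ct A
$$
be the map that applies $\delta$ to the $i$-th factor. The module of \emph{coinvariant $n$-chains} is $\cZ_n=\bigcap_{i=0}^n\ker\delta_i$.
\end{definition}

The $\cZ_n$ form a pre-cyclic submodule $\cZ$. Indeed, $t$ permutes the defining conditions. Since $\delta$ is a derivation, each $\delta_jd_i$ is a sum of one or two maps of the form ``some $\delta_l$, followed by multiplication of two adjacent factors''. Thus the faces preserve $\cZ$. The inclusion $B\subseteq A$ induces a morphism of pre-cyclic modules
$$
\iota_n:B\cp{(n+1)}\to\cZ_n .
$$
In this notation, an extension is \emph{$T$-flat} \cite[Definition~5.2]{BB} if $A$ and $B$ are flat left and right $T$-modules and $\iota_0$ is bijective.

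The next lemma is a version of \cite[Lemma~5.3]{BB} for two connections and without flatness.

\begin{lemma}\label{lem.two}
For strong $T$-connections $\ell,\ell'$ and $c\in C$,
$$
(A\ot_T\delta\ot_TA)\big(\ell(c\sw1)\ell'(c\sw2)\big)=0.
$$
\end{lemma}

\begin{proof}
By the first equation \eqref{col} for $\ell$ and the second for $\ell'$,
\begin{align*}
\ell^-(c\sw1)\ot g\,\ell^+(c\sw1)\ell'^-(c\sw2)\ot\ell'^+(c\sw2)
&=\ell(c\sw1)\,\bar c\sw2\,\ell'(c\sw3)\\
&=\ell^-(c\sw1)\ot\ell^+(c\sw1)\ell'^-(c\sw2)\,g\ot\ell'^+(c\sw2).\qedhere
\end{align*}
\end{proof}

Given strong $T$-connections $\ell_0,\dots,\ell_n$, consider the map
$$
L_{\ell_0,\dots,\ell_n}:\ C^{\ct_R(n+1)}\xrightarrow{\ \ell_0\ot\cdots\ot\ell_n\ }(A\ot_TA)^{\ct_R(n+1)}\longrightarrow(A\ot_TA)^{\ct_A(n+1)}\simeq A\cp{(n+1)} .
$$
It is well defined because connections are $R$-$R$ bilinear. Explicitly, it sends $c_0\ct_R\cdots\ct_Rc_n$ to
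$$
\ell_n^+(c_n)\ell_0^-(c_0)\ct\ell_0^+(c_0)\ell_1^-(c_1)\ct\cdots\ct\ell_{n-1}^+(c_{n-1})\ell_n^-(c_n).
$$
For a cotrace $[c]$ define the \emph{mixed chains}
\begin{equation}\label{mixed}
x_c(\ell_0,\dots,\ell_n)=L_{\ell_0,\dots,\ell_n}(c\sw1\ct_R\cdots\ct_Rc\sw{n+1}).
\end{equation}
If $[c]=\chi_W$ and all $\ell_i$ equal $\ell$, this is the chain $\widetilde{\chg}{}^T_n(\be)$ of \cite[Theorem~5.4]{BB}.

\begin{theorem}\label{thm.main}
Let $B\subseteq A$ be any entwined extension and $T\subseteq B$ any subalgebra for which a strong $T$-connection $\ell$ exists. Then the mixed chains \eqref{mixed} lie in $\cZ_n$, and
$$
\chw^T:C^{\rm tr}\to HC_0^-(\cZ),\qquad [c]\mapsto\Big[\big(\kappa_n\,x_c(\ell,\dots,\ell)\big)_{n\geq0}\Big],
$$
is a well-defined $k$-linear map that does not depend on $\ell$. Consequently the group homomorphism
$$
\chg^T=\chw^T\circ\chi:K_0(C)\to HC_0^-(\cZ)
$$
and its components $\chg^T_{2n}:K_0(C)\to HC_{2n}(\cZ)$ do not depend on $\ell$.
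\end{theorem}

\begin{proof}
Let $S$ be the set of all strong $T$-connections, and fix a cotrace $[c]$. We verify \eqref{fam} for $x_c$.

The face $d_i$ multiplies the two legs of $\ell_i(c\sw{i+1})$. By \eqref{unit} their product is $\eps(c\sw{i+1})$. The $R$-$R$ bilinearity of the other connections and the counit property give the first relation. Next,
$$
t\,x_c(\ell_0,\dots,\ell_n)=L_{\ell_n,\ell_0,\dots,\ell_{n-1}}(c\sw{n+1}\ct_Rc\sw1\ct_R\cdots\ct_Rc\sw n),
$$
so the second relation follows from \eqref{cotr}.

Let $n\geq1$. The chain $x_c(\ell_0,\dots,\ell_n)$ is obtained from
$$
\ell_0(c\sw1)\cdots\ell_n(c\sw{n+1})\in A^{\ot_T(n+2)}
$$
by multiplying the last factor into the first. By Lemma~\ref{lem.two} and coassociativity it is annihilated by $\delta_1,\dots,\delta_n$. Since this holds for all tuples of connections, the second relation \eqref{fam} shows that it is annihilated by $\delta_0$ as well. Finally, $x_c(\ell)=d_0x_c(\ell,\ell)\in\cZ_0$.

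Lemma~\ref{lem.trans}, applied to $X=\cZ$, now shows that the stated chain is a cycle whose class is independent of $\ell$. Linearity in $[c]$ is clear.
\end{proof}

We call $\chw^T$ the \emph{relative Chern-Weil map} and $\chg^T$ the \emph{relative Chern-Galois character}.

\begin{remark}
If $T'\subseteq T$, then a strong $T'$-connection projects to a strong $T$-connection. By Theorem~\ref{thm.main}, the projection of $\chw^{T'}$ is therefore $\chw^T$, whichever connections are used to compute the two maps.
\end{remark}

\section{Lifting to the base algebra. Associated modules}\label{sec.base}

In this section we find conditions under which the Chern-Weil map takes values in the relative cyclic homology of $B$. We then compare it with the Chern character of associated modules.

\begin{theorem}\label{thm.base}
Suppose that a strong $T$-connection exists and that one of the following conditions holds.
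\begin{enumerate}
\item[(a)] The maps $\iota_n$ are bijective for all $n\geq0$.
\item[(b)] $A$ and $B$ are both flat left, or both flat right, $T$-modules, and $T$ is separable over a subalgebra $K\subseteq T$ that is central in $A$.
\item[(c)] $B\subseteq A$ splits as a $T$-$T$ bimodule, and $A$ is a flat left or right $T$-module.
\item[(d)] $B\subseteq A$ is Galois, and splits as a $B$-$T$ or as a $T$-$B$ bimodule.
\end{enumerate}
Then every $\iota_n$ is injective and its image contains all mixed chains. The formulae of Theorem~\ref{thm.main} define maps
$$
\chw^T:C^{\rm tr}\to HC^-_0(B|T),\qquad \chg^T:K_0(C)\to HC^-_0(B|T),
$$
and these do not depend on the strong $T$-connection. Moreover, {\rm (b)} implies {\rm (a)}.
\end{theorem}

The proof uses the following lemma.

\begin{lemma}\label{lem.phi}
Assume {\rm (c)} or {\rm (d)}, and let $\phi:A\to B\subseteq A$ be a retraction as in that condition. For strong $T$-connections $\ell,\ell'$ and $c\in C$, the element $\ell(c\sw1)\ell'(c\sw2)$ is fixed by $A\ot_T\phi\ot_TA$.
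\end{lemma}

\begin{proof}
Assume (d) and identify $D$ with $A\ot_BA$. Define $h:D\to A$ by $h(a\ot a')=a\phi(a')$ if $\phi$ is $B$-$T$ bilinear, and by $h(a\ot a')=-\phi(a)a'$ if $\phi$ is $T$-$B$ bilinear. In both cases $h$ is $T$-$T$ bilinear and $h\delta=\phi-{\rm id}_A$. The claim follows from Lemma~\ref{lem.two}.

Assume (c), with $A$ flat as a left $T$-module. As in the proof of \cite[Theorem~3.7]{BB}, consider the left $B$-linear map
$$
\sigma:A\to A\ot_TA,\qquad a\mapsto a_{[0]}\ell'(a_{[1]}).
$$
By coassociativity and \eqref{col},
$$
g\sigma(a)=a_{[0]}\overline{a_{[1]}}\,\ell'(a_{[2]})=a_{[0]}\ell'^-(a_{[1]})g\ot\ell'^+(a_{[1]}).
$$
This says that $(\delta\ot_TA)\sigma=0$, so $\sigma(A)\subseteq B\ot_TA$ by flatness. Right colinearity of $\ell$ gives $\ell(c\sw1)\ell'(c\sw2)=\ell^-(c)\ot\sigma(\ell^+(c))$. This element lies in the image of $A\ot_TB\ot_TA$, as required.

If $A$ is flat as a right $T$-module, use $\tilde\sigma(a)=\ell(a\sw{-1})a\sw0$ instead. The symmetric computation gives $\tilde\sigma(A)\subseteq A\ot_TB$ and $\ell(c\sw1)\ell'(c\sw2)=\tilde\sigma(\ell'^-(c))\ot\ell'^+(c)$.
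\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.base}]
It suffices to prove the assertion about $\iota_n$. Indeed, the $B\cp{(n+1)}$ then form a pre-cyclic submodule of $\cZ$ containing the mixed chains, and Lemma~\ref{lem.trans} applies to this submodule. Under (a) the assertion holds by Theorem~\ref{thm.main}.

Assume (b). By symmetry we may take $A$ and $B$ to be flat on the left. The map $A\ot_TA\to D$, $a\ot a'\mapsto aga'$, has the left $A$-linear section $a\ot c\mapsto a\ell(c)$. Hence $D$ is a flat left $T$-module. Also $D=AgA$, so $K$ acts centrally on $D$. By separability, the functor $X\mapsto X/[X,T]$ is exact on $K$-central $T$-$T$ bimodules.

Let $Y$ be a tensor product over $T$ of copies of $A$, $B$ and $D$, the empty product being $T$. Then $Y$ is a flat left $T$-module, so
$$
0\to B\ct Y\to A\ct Y\to D\ct Y
$$
is exact. Changing one factor at a time, we see that both
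$$
B\cp{j}\ct A\cp{(n+1-j)}\to A\cp{(n+1)}
\quad\text{and}\quad
B\cp{j}\ct D\ct A\cp{(n-j)}\to A\cp{j}\ct D\ct A\cp{(n-j)}
$$
are injective. By the injectivity of the second map and the exact sequence, the kernel of $\delta_j$ on $B\cp{j}\ct A\cp{(n+1-j)}$ is $B\cp{(j+1)}\ct A\cp{(n-j)}$. Induction on $j$ gives $\cZ_n=B\cp{(n+1)}$, which is (a).

Assume (c) or (d). Then $\phi\cp{(n+1)}$ yields a left inverse of $\iota_n$. For $n\geq1$, Lemma~\ref{lem.phi} shows that a mixed chain is unchanged when $\phi$ is applied to any of the factors $1,\dots,n$. By the second relation \eqref{fam}, the same holds for the factor $0$. So the chain lies in the image of $\iota_n$. For $n=0$ use $x_c(\ell)=d_0x_c(\ell,\ell)$.
\end{proof}

Condition (b) holds whenever $k$ is a field and $T=k$. Thus the Chern-Weil homomorphism of \cite{HM} is independent of the strong connection for every principal coaction. The hypotheses of \cite[Theorem~5.14]{BB} imply (c).

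We turn to associated modules. Let $W$ be a left $C$-comodule, finitely generated and projective over $R$, and put $\Gamma=A\Box_CW$. This is a left $B$-module. If it is finitely generated and projective, presented by an idempotent matrix $E$ over $B$, then its relative Chern character $\ch^T(\Gamma)\in HC^-_0(B|T)$ is the class of the cycle with components
\begin{equation}\label{chE}
\kappa_n\sum E_{\alpha_0\alpha_1}\ct E_{\alpha_1\alpha_2}\ct\cdots\ct E_{\alpha_n\alpha_0}.
\end{equation}

\begin{theorem}\label{thm.mod}
Suppose that a strong $T$-connection exists.
\begin{enumerate}
\item If $\Gamma$ is a finitely generated projective $B$-module and the multiplication map $A\ot_B\Gamma\to A\ot_RW$ is bijective, then $\chg^T(W)=\iota_*\ch^T(\Gamma)$ in $HC_0^-(\cZ)$.
\item If condition {\rm (c)} or {\rm (d)} of Theorem~\ref{thm.base} holds, then the assumptions of {\rm (1)} are satisfied for every $W$, and $\chg^T(W)=\ch^T(\Gamma)$ in $HC_0^-(B|T)$.
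\end{enumerate}
\end{theorem}

\begin{proof}
Let $p$ be the idempotent matrix $(\eps(e_{ij})1_A)$ over $A$, and let $\bar\be=(\bar e_{ij})$, so that $p\bar\be=\bar\be=\bar\be p$. Identify $A\ot_RW$ with the module of rows $M=A^Ip$, and let $M'=pA^I$ be the module of columns. Then
$$
\Gamma=\{m\in M\mid gm=m\bar\be\},\qquad\text{and we put}\quad \Gamma'=\{m'\in M'\mid \bar\be m'=m'g\}.
$$
For $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$ we have $g\gamma\gamma'=\gamma\bar\be\gamma'=\gamma\gamma'g$, so $\gamma\gamma'\in B$.

Let $S$ be the set of all $\Lambda=\Lambda^-\ot\Lambda^+\in M'\ot_TM$ such that
\begin{equation}\label{Lam}
\Lambda^-\Lambda^+=p,\quad
\Lambda^-\ot\Lambda^+\bar\be=\Lambda^-\ot g\Lambda^+,\quad
\bar\be\Lambda^-\ot\Lambda^+=\Lambda^-g\ot\Lambda^+ .
\end{equation}
The elements
$$
y(\Lambda_0,\dots,\Lambda_n)=\Lambda_n^+\Lambda_0^-\ct\Lambda_0^+\Lambda_1^-\ct\cdots\ct\Lambda_{n-1}^+\Lambda_n^-
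$$
satisfy \eqref{fam} by the first equation \eqref{Lam}. They lie in $\cZ_n$ by the other two equations, as in the proof of Theorem~\ref{thm.main}. By \eqref{col} and \eqref{unit}, the matrix $\ell(\be)=(\ell(e_{ij}))$ is an element of $S$, and $y(\ell(\be),\dots,\ell(\be))=x_{\chi_W}(\ell,\dots,\ell)$.

(1) Choose a finite dual basis $\{\gamma_\alpha,f_\alpha\}$ of $\Gamma$. Since $M\simeq A\ot_B\Gamma$, each $f_\alpha$ extends to an $A$-linear map $M\to A$. This map is right multiplication by a column $\gamma'_\alpha\in M'$, and $\sum_\alpha\gamma'_\alpha\gamma_\alpha=p$. For all $\alpha,\beta$,
$$
\gamma_\beta(\bar\be\gamma'_\alpha-\gamma'_\alpha g)=\delta(f_\alpha(\gamma_\beta))=0.
$$
Multiplying by $\gamma'_\beta$ on the left and summing over $\beta$ gives $\gamma'_\alpha\in\Gamma'$. Hence $\Lambda'=\sum_\alpha\gamma'_\alpha\ot\gamma_\alpha$ belongs to $S$. The element $\kappa_ny(\Lambda',\dots,\Lambda')$ is the image of \eqref{chE} for $E_{\alpha\beta}=\gamma_\alpha\gamma'_\beta$. Now apply Lemma~\ref{lem.trans} to $\ell(\be),\Lambda'\in S$.

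(2) Put $\Lambda=\ell(\be)$, let $\phi$ be as in Lemma~\ref{lem.phi}, and define
$$
P(m)=\phi(m\Lambda^-)\Lambda^+,\qquad P'(m')=\Lambda^-\phi(\Lambda^+m').
$$
The map $P$ is left $T$-linear and $P'$ is right $T$-linear. As $\phi$ takes values in $B$, the equations \eqref{Lam} show that $P(M)\subseteq\Gamma$ and $P'(M')\subseteq\Gamma'$.

The entries of the matrix product $\Lambda\Lambda$ are $\sum_l\ell(e_{il})\ell(e_{lj})$. By Lemma~\ref{lem.phi} they are fixed by $\phi$ acting on the middle factor. Therefore $(M'\ot_TP)\Lambda=\Lambda p=\Lambda$ and $(P'\ot_TM)\Lambda=p\Lambda=\Lambda$. It follows that
$$
\Lambda=(P'\ot_TP)\Lambda=\sum_\alpha\gamma'_\alpha\ot\gamma_\alpha
$$
for finitely many $\gamma'_\alpha\in\Gamma'$ and $\gamma_\alpha\in\Gamma$, with $\sum_\alpha\gamma'_\alpha\gamma_\alpha=p$.

The $\gamma_\alpha$ and the maps $\gamma\mapsto\gamma\gamma'_\alpha\in B$ form a dual basis of $\Gamma$. The map $m\mapsto\sum_\alpha m\gamma'_\alpha\ot\gamma_\alpha$ is inverse to $A\ot_B\Gamma\to M$. Finally, the Chern-Galois cycle of $W$ and the Chern cycle of $E_{\alpha\beta}=\gamma_\alpha\gamma'_\beta$ have the same image in $\cZ$. Since the $\iota_n$ are injective, the two cycles are equal.
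\end{proof}

\begin{remark}
Under (c), part (2) gives the projectivity statement of \cite[Theorem~5.10]{BB} with no local projectivity assumption and with a retraction that need not be $B$-linear. We do not know whether a $T$-$T$ bimodule splitting alone is enough in Theorems~\ref{thm.base} and~\ref{thm.mod}. Theorem~\ref{thm.no} below shows that splittings as a left and as a right $B$-module are not enough, even for $T$-flat Galois extensions.
\end{remark}

\section{The limits of the relative Chern-Galois theory}\label{sec.ex}

If $A$ is flat over $T$ on one side, a strong $T$-connection forces the extension to be Galois \cite[Corollary~3.8]{BB}. The first example shows that this fails in general. So Theorem~\ref{thm.main} applies beyond Galois extensions, and the additional assumptions in \cite[Theorem~3.7~(3),~(4)]{BB} cannot be omitted.

\begin{example}\label{ex.nongal}
Let $B=\mathbb C[x,y]$ and
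$$
A=A_1\times A_2\times A_3\times A_4=B[x^{-1}]\times B[y^{-1}]\times B/(y)\times B/(x).
$$
Write $1_i$ for the unit of $A_i$, and put $\epsilon=1\ot1-1_3\ot1_4-1_4\ot1_3\in A\ot_BA$. The quotient $D$ of the Sweedler coring by the ideal generated by $1-\epsilon$ is an $A$-coring with coinvariants $B$. The corresponding entwined extension (Example~\ref{ex.sw}) has a strong $B$-connection but is not Galois.
\end{example}

\begin{chk}
The element $\epsilon$ is an idempotent whose image under multiplication is $1$. If $A_i\ot_BA_j\ot_BA_l\ne0$ and both $3$ and $4$ occur among the indices, then no other index occurs. Hence, in the usual leg notation,
$$
\epsilon_{12}\epsilon_{23}=\epsilon_{13}\epsilon_{23}=\epsilon_{12}\epsilon_{13}\qquad\text{in } A\ot_BA\ot_BA .
$$
In particular $(1-\epsilon_{13})\epsilon_{12}\epsilon_{23}=0$, so the ideal is a coideal. The same equalities are the conditions \eqref{col} for $\ell(aga')=a\epsilon a'$.

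A coinvariant $(a_1,\dots,a_4)$ has $a_1=a_2\in B[x^{-1}]\cap B[y^{-1}]=B$. Its components $a_3$ and $a_4$ agree with the restrictions of this polynomial to the punctured axes, hence to the axes. So the coinvariants are $B$. The canonical map $A\ot_BA\to D$ annihilates $A_3\ot_BA_4\simeq\mathbb C$.
\end{chk}

The next example shows that independence in case (b) of Theorem~\ref{thm.base} cannot be proved by factoring through $K_0(B)$. It uses a classical Azumaya algebra that splits away from a singular point.

\begin{example}\label{ex.quat}
Let $K=\mathbb R[x,y,z]/(x^2+y^2+z^2)$ and $K'=K[x^{-1}]\times K[y^{-1}]$. Let $\mathbb H$ be the real quaternions, and put $T=B=K\ot_{\mathbb R}\mathbb H$ and $A=K'\ot_{\mathbb R}\mathbb H$. With the Sweedler coring, $B\subseteq A$ is a $T$-flat entwined extension that satisfies (b). There is a comodule $W$ such that $\chg_0^T(W)$ is not the Chern character of any element of $K_0(B)$.
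\end{example}

\begin{chk}
Since $K$ is free over $\mathbb R[x,y]$, we have $K[x^{-1}]\cap K[y^{-1}]=K$, so Example~\ref{ex.sw} applies. The algebra $A$ is flat over $B$, and $B$ is separable over $K$. Thus (b) holds, and hence so does (a).

Put $\omega=x\mathbf i+y\mathbf j+z\mathbf k$ and $W=A\ot_BB\omega\simeq A\omega$. This is a left comodule of $A\ot_BA$. We have $\omega^2=0$, $\mathbf i\omega+\omega\mathbf i=-2x$ and $\mathbf j\omega+\omega\mathbf j=-2y$. Therefore
$$
p=\Big(-\frac{\mathbf i\omega}{2x},-\frac{\mathbf j\omega}{2y}\Big)\in A\omega
$$
satisfies $\omega p=\omega$. So $p$ is an idempotent and $W\simeq Ap$ is projective.

The real part identifies $HC_0(B|T)=B/[B,B]$ with $K$, and $A/[A,A]$ with $K'\supseteq K$. By \eqref{unit}, the image of $\chg_0^T(W)$ in $A/[A,A]$ is $[\sum_i\eps(e_{ii})]$. This is the Hattori-Stallings rank $[p]$ of $W$. Hence $\chg_0^T(W)={\rm Re}\,p=1/2$. On the other hand, an idempotent matrix over $B$ specialises at $x=y=z=0$ to an idempotent matrix over $\mathbb H$, and the real part of the trace of the latter is an integer.
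\end{chk}

Finally, we show that condition (a) of Theorem~\ref{thm.base} cannot be replaced by the bijectivity of finitely many $\iota_n$.

\begin{theorem}\label{thm.no}
For every $m\geq1$ there are a Galois entwined extension $B\subseteq A$ over $k=\mathbb C$, a subalgebra $T\subseteq B$ with a strong $T$-connection, and a left $C$-comodule $W$, finitely generated and projective over $R$, with the following properties.
\begin{enumerate}
\item $A$ is free as a left and as a right $B$-module, with a basis containing $1$. Both $A$ and $B$ are flat left and right $T$-modules.
\item $A\cp{(n+1)}=0$ and $B\cp{(n+1)}=0$ for all $n<2m$. In particular, the extension is $T$-flat.
\item The chain $\widetilde{\chg}{}^T_{2m}(\be)$ is not in the image of $B\cp{(2m+1)}$, and the image of $\chg^T_{2m}(W)$ in $HC_{2m}(A|T)$ is not in the image of $HC_{2m}(B|T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
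The extension is a tensor product of two factors. The first obstructs the lifting in degree zero, and the second moves the obstruction to degree $2m$. Unadorned tensor products are over $\mathbb C$.

\emph{The finite-dimensional factor.} Let $A_0=M_2(\mathbb C)\times M_2(\mathbb C)$, with matrix units $E_{ij}$ in each factor. Let $B_0$ be the subalgebra with basis
$$
(E_{11},E_{22}),\qquad(E_{22},E_{11}),\qquad u=(E_{12},0),\qquad v=(0,E_{12}).
$$
Put $w=(E_{21},E_{21})$. Multiplying this basis by $w$ on either side shows that $\{1,w\}$ is a basis of $A_0$ as a left and as a right $B_0$-module. Hence Example~\ref{ex.sw} applies to $C_0=A_0\ot_{B_0}A_0$.

Let $q=(E_{11},0)$. Then $1-q=wu+wv+vw$ and $uq=vq=qv=0$. Thus $q\ot(1-q)\ot q=0$ in $A_0\ot_{B_0}A_0\ot_{B_0}A_0$. This means that $e_0=q\ot_{B_0}q$ satisfies $\Delta(e_0)=e_0\ot_{A_0}e_0$. The trace $f(a,a')={\rm tr}\,a-{\rm tr}\,a'$ on $A_0$ satisfies
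\begin{equation}\label{f}
f(B_0)=0,\qquad f(q)=1 .
\end{equation}

\emph{The operator factor.} Let $T_1$ be the algebra of bounded operators on a separable infinite-dimensional Hilbert space, and let $\cL^s\subseteq T_1$ denote the Schatten ideals. Put $r=2m+1$ and
$$
B_1=\{(x,y)\in T_1\times T_1\mid x-y\in\cL^r\}.
$$
Embed $T_1$ diagonally, so that $B_1\simeq T_1\oplus\cL^r$ as a $T_1$-$T_1$ bimodule. We need two known properties of Schatten ideals, and include their proofs.

First, $\cL^r$ is flat over $T_1$ on both sides. Given $x_1,\dots,x_l\in\cL^r$, the operator $h=(\sum x_i^*x_i)^{1/2}$ lies in $\cL^r$. Also $x_i\in T_1h$, because $\|x_i\xi\|\leq\|h\xi\|$ for all vectors $\xi$. If $\rho$ is the projection onto the closure of the range of $h$, then $T_1h\simeq T_1\rho$ is projective. So $\cL^r$ is a directed union of projective left modules. Taking adjoints gives the right-hand version. By flatness, H\"older's inequality and polar decomposition, multiplication is an isomorphism $(\cL^r)^{\ot_{T_1}j}\simeq\cL^{r/j}$ for $1\le j\le r$.

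Second, $X=[X,T_1]$ for $X=T_1$ and for $X=\cL^s$ with $s>1$; cf.\ \cite{PT}. Choose isometries $V_1,V_2$ with orthogonal ranges, and put $\Theta(x)=\frac12\sum_iV_ixV_i^*$. The norm of $\Theta$ is $1/2$ on $T_1$ and $2^{1/s-1}<1$ on $\cL^s$. Hence $1-\Theta$ is onto, while $(1-\Theta)x=\frac12\sum_i[V_i^*,V_ix]$.

The bimodule $B_1^{\ot_{T_1}(n+1)}$ is a direct sum of $T_1$ and copies of $\cL^{r/j}$ with $j\leq n+1$. The two properties therefore give
\begin{equation}\label{vanish}
B_1^{\ct_{T_1}(n+1)}=0\qquad\text{for } n<2m .
\end{equation}

\emph{The extension.} Let $\pi=(\pi_0,0)\in B_1$, where $\pi_0$ is a projection of rank one, and let $R_1=\mathbb C\pi\oplus\mathbb C(1-\pi)$. Put
$$
R=A_0\ot R_1,\quad C=C_0\ot R_1,\quad A=A_0\ot B_1,\quad B=B_0\ot B_1,\quad T=B_0\ot T_1,
$$
with $R_1$ viewed as the trivial $R_1$-coring. Both $C\ot_RA$ and $A\ot_RC$ are canonically isomorphic to $C_0\ot B_1\simeq A\ot_BA$. Let $\psi$ be the resulting bijection. It is the tensor product of the entwining map of Example~\ref{ex.sw} and the trivial entwining map of $B_1$ with $R_1$. Its coring $D$ is the Sweedler coring $A\ot_BA$, and the coinvariants of $g=1\ot_B1$ are $B$. So $B\subseteq A$ is a Galois entwined extension.

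Property (1) follows from the corresponding properties of the two factors. Property (2) follows from \eqref{vanish}, since circular tensor powers of $A$ and $B$ over $T$ are tensor products of those of the factors.

For $a,a'\in A_0$ and $\varpi\in\{\pi,1-\pi\}$, set
$$
\ell\big((a\ot_{B_0}a')\ot\varpi\big)=(a\ot\varpi)\ot_T(a'\ot\varpi).
$$
This defines an $R$-$R$ bilinear map satisfying \eqref{unit}. It satisfies \eqref{col} because the idempotent $1\ot\varpi\in B$ commutes with $g$. Hence $\ell$ is a strong $T$-connection.

The element $e=e_0\ot\pi$ satisfies $\Delta(e)=e\ot_Re$ and $\eps(e)=Q$, where $Q=q\ot\pi$. It is the $1\times1$ matrix $\be$ of the comodule $W=RQ$ with coaction $Q\mapsto e\ot Q$. Since $\ell(e)=Q\ot_TQ$,
$$
\widetilde{\chg}{}^T_n(\be)=Q\ct\cdots\ct Q\in A\cp{(n+1)} .
$$

\emph{The obstruction.} For $\beta=(x,y)\in B_1$, put $\partial\beta=x-y$ and $\mu(\beta)=(x+y)/2$. Both maps are $T_1$-$T_1$ bilinear, and
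$$
\partial(\beta\beta')=\partial\beta\,\mu(\beta')+\mu(\beta)\,\partial\beta'.
$$
Define a functional on $A\cp{(2m+1)}$ by
$$
\Phi\big((a_0\ot\beta_0)\ct\cdots\ct(a_{2m}\ot\beta_{2m})\big)=f(a_0\cdots a_{2m})\,\Tr(\partial\beta_0\cdots\partial\beta_{2m}).
$$
The second factor is a form of Connes' character of a finitely summable Fredholm module \cite{Con}. A product of $r$ elements of $\cL^r$ is of trace class. Since $f$ and $\Tr$ are traces, $\Phi$ is well defined and $\Phi\tau=\Phi$.

We claim that $\Phi b=0$. Take an elementary tensor with $2m+2$ factors $a_i\ot\beta_i$. Let $\theta_i$ be $f(a_0\cdots a_{2m+1})$ times the trace of the product $\partial\beta_0\cdots\partial\beta_{2m+1}$ in which $\partial\beta_i$ is replaced by $\mu(\beta_i)$. On this tensor $\Phi d_i$ equals $\theta_i+\theta_{i+1}$ for $i\leq2m$, and $\Phi d_{2m+1}$ equals $\theta_{2m+1}+\theta_0$. The alternating sum is zero, as claimed.

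Thus evaluating $\Phi$ on the component in position $(0,2m)$ defines a functional on $HC_{2m}(A|T)$. By \eqref{f}, $\Phi$ vanishes on the image of $B\cp{(2m+1)}$, so this functional vanishes on the image of $HC_{2m}(B|T)$. However,
$$
\Phi(Q\ct\cdots\ct Q)=f(q)\Tr\pi_0=1,
$$
so the functional takes the value $\kappa_{2m}\neq0$ on the image of $\chg^T_{2m}(W)$. This proves (3).
\end{proof}

\begin{remark}
Theorem~\ref{thm.no} contradicts \cite[Theorem~5.4]{BB} as stated for arbitrary $T$. The step of the proof that fails is the inference from $T$-flatness that $\widetilde{\chg}{}^T_n(\be)$ lies in $B\cp{(n+1)}$ for $n\ge1$: the circular tensor product with a bimodule that is flat on each side need not be exact. By Theorem~\ref{thm.base}, the conclusion does hold when $T$ is the ground ring, is central in $A$ or is separable, and also under the hypotheses of \cite[Theorem~5.14]{BB}. In all these cases the character is independent of the connection.
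\end{remark}

\end{document}
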